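\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}

\title{Hall's Condition Fills Two Thirds of a Partial Latin Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cropper asked whether every partial latin square that satisfies Hall's Condition is completable, and Goldwasser showed that the answer is no. We determine asymptotically how much the condition does guarantee. If a square of order $n$ with $m$ empty cells satisfies it, then $2m/3-o(n^2)$ of these cells can be filled, and the constant $2/3$ is best possible.

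It follows that the sharp asymptotic constant in Tuza's problem on packing and covering triangles is $3/2$ for tripartite graphs.

We also show that deciding whether a partial latin square satisfies Hall's Condition is co-NP-complete. This answers a question of Hilton and Vaughan.
\end{abstract}

\section{Introduction}\label{sec:intro}

For one shape of partial latin square, completability can be decided by counting symbols.

\begin{theorem}\label{ryser} \emph{(Ryser, 1951 \cite{ryser})}
Suppose that the filled cells of a partial latin square of order $n$ form an $r\times s$ rectangle. The square is completable precisely when each of the $n$ symbols occurs at least $r+s-n$ times.
\end{theorem}

Hall's Condition, which is due to Hilton and Johnson \cite{hiltonjohnson}, extends this test to squares of any shape. Let $P$ be a partial latin square of order $n$. A cell \emph{supports} a symbol $\sigma$ if it contains $\sigma$, or if it is empty and $\sigma$ occurs nowhere in its row or column. For a set $T$ of cells, let $\alpha(\sigma,T)$ be the largest number of cells of $T$ that support $\sigma$ and lie in distinct rows and distinct columns. Then $P$ satisfies \emph{Hall's Condition} if
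\begin{equation}\label{hall}
\sum_{\sigma=1}^n\alpha(\sigma,T)\ge |T|\qquad\text{for every set $T$ of cells.}
\end{equation}

Every completable square satisfies Hall's Condition, and Cropper asked whether the converse holds. It does for the squares of Theorem~\ref{ryser}, and for several other classes \cite{bghj}. Hilton and Vaughan \cite{hv} proved it for rectangles with at most one empty cell in each column. In general it fails, as Goldwasser showed with a square of order 6 (see \cite{bghj,hv}). Moreover, deciding completability remains NP-hard among squares that satisfy the condition \cite{hv}.

These results do not say how badly the converse fails. They leave open the possibility that Hall's Condition always allows almost all of the empty cells to be filled. Our main result gives the exact proportion. We say that $k$ cells of $P$ \emph{can be filled} if $P$ extends to a partial latin square of the same order with $k$ more entries.

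\begin{theorem}\label{main}
For every $\eps>0$ there is a $\kappa>0$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}[(i)]
\item If a partial latin square of order $n$ has $m$ empty cells and satisfies Hall's Condition, then at least $2m/3-\eps n^2$ of its cells can be filled.
\item There is a partial latin square of order $n$, with $m\ge\kappa n^2$ empty cells, that satisfies Hall's Condition and in which at most $(2/3+\eps)m$ cells can be filled.
\end{enumerate}
\end{theorem}

Once Hall's Condition has been translated into a statement about triangles, part (i) follows from theorems of Lov\'asz and of Haxell and R\"odl. The substance of the theorem is part (ii).

The same translation links Cropper's question to a conjecture of Tuza. For a graph $G$, let $\nu(G)$ be the largest number of edge-disjoint triangles, and let $\tau(G)$ be the least size of a set of edges that meets every triangle. Tuza \cite{tuza} conjectured that $\tau(G)\le2\nu(G)$. Baron and Kahn \cite{baronkahn} showed that the factor 2 cannot be lowered even in dense graphs. For tripartite graphs it can be lowered: Haxell and Kohayakawa \cite{hk} obtained $1.956$, and Szestopalow \cite{szestopalow} obtained $1.87$. The known examples have been far from these bounds. Aharoni and Zerbib \cite{az} knew of no ratio above $4/3$, even when the triangles are replaced by an arbitrary 3-partite system of triples. Cooper, Grzesik, Kabela and Kr\'al' \cite{cgkk} reached $3/2$ for directed triangles in dense digraphs, but their examples are not tripartite. We obtain the following.

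\begin{theorem}\label{tuzathm}
The least constant $\beta$ such that every tripartite graph $G$ on $N$ vertices satisfies $\tau(G)\le\beta\nu(G)+o(N^2)$ is $\beta=3/2$. In particular, for every $\eps>0$ there is a tripartite graph with $\tau(G)>(3/2-\eps)\nu(G)$.
\end{theorem}

Our second subject is the following problem.

\begin{problem}\label{hcprob}
Given a partial latin square, decide whether it satisfies Hall's Condition.
\end{problem}

Hilton and Vaughan \cite{hv} observed that Problem~\ref{hcprob} is in co-NP, and asked whether it is in NP, or even in P. The next theorem shows that it is in neither, unless NP${}={}$co-NP.

\begin{theorem}\label{conp}
Problem~\ref{hcprob} is co-NP-complete.
\end{theorem}

Section~\ref{sec:prelim} contains the translation into triangles and the known results that we use. Theorems~\ref{main} and~\ref{tuzathm} are proved in Section~\ref{sec:twothirds}, and Theorem~\ref{conp} is proved in Section~\ref{sec:complexity}.

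\section{Preliminaries}\label{sec:prelim}

A \emph{tripartite graph} will be finite and simple, with specified vertex classes $V_0,V_1,V_2$, the subscripts being read modulo 3. The edges between $V_i$ and $V_{i+1}$ form \emph{side $i$}. We direct them from $V_i$ to $V_{i+1}$, so every triangle is a directed cycle.

A \emph{cover} is a set of edges that meets every triangle. A \emph{fractional cover} is a non-negative function $y$ on the edges whose sum on every triangle is at least 1. The least possible value of $\sum_e y(e)$ is denoted by $\tau^*(G)$. Clearly $\nu(G)\le\tau^*(G)\le\tau(G)$.

Suppose that the edges of $G$ have positive weights $w$, and write $w(G)$ for the total weight and $\tau_w(G)$ for the least weight of a cover. We call $(G,w)$ \emph{balanced} if at each vertex the incoming and outgoing edges have the same total weight. In that case each side is a cover of weight $w(G)/3$. We call a balanced graph \emph{tight} if no cover is lighter than this, that is, if $\tau_w(G)=w(G)/3$. When no weights are mentioned, they are all 1.

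Following Colbourn \cite{colbourn}, we associate with a partial latin square $P$ its \emph{defect graph} $G(P)$. The three classes are the rows, the columns and the symbols. A row and a column are adjacent if their common cell is empty, and a symbol is adjacent to each row and column from which it is absent. This graph is balanced, and if $P$ has $m$ empty cells then each side has $m$ edges. A triangle is an empty cell together with a symbol that it supports. Hence the largest number of cells of $P$ that can be filled is $\nu(G(P))$.

\begin{lemma}\label{translate}
A partial latin square $P$ satisfies Hall's Condition if and only if $G(P)$ is tight.
\end{lemma}

\begin{proof}
Adding a filled cell to $T$ adds exactly 1 to each side of (\ref{hall}), so only sets of empty cells matter. Let $T$ be such a set, regarded as a set of row--column edges. For a symbol $\sigma$, let $T_\sigma$ be the bipartite graph formed by the members of $T$ that support $\sigma$.

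Consider a set $X$ of edges whose row--column edges are exactly those outside $T$. It is a cover if and only if, for each $\sigma$, the rows and columns $v$ with $\sigma v\in X$ meet every edge of $T_\sigma$. By the K\"onig--Egerv\'ary Theorem, the least number of vertices that do this is $\alpha(\sigma,T)$. Therefore
\[
\tau(G(P))=\min_T\Bigl(m-|T|+\sum_\sigma\alpha(\sigma,T)\Bigr).
\]
(The same formula appears in \cite{az}.) The right-hand side is at least $m$ exactly when (\ref{hall}) holds.
\end{proof}

Every balanced graph is a defect graph, apart from isolated vertices. This is essentially due to Colbourn \cite{colbourn}; see also \cite[Theorem 25]{hv}. We include the short proof.

\begin{lemma}\label{realize}
Let $G$ be a balanced tripartite graph with at most $N$ vertices in each class, and let $n\ge2N$. In time polynomial in $n$, one can construct a partial latin square of order $n$ whose defect graph is $G$ together with isolated vertices.
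\end{lemma}

\begin{proof}
After adding isolated vertices, identify each class with $\{1,\dots,N\}$. Put a latin square on the symbols $N+1,\dots,2N$ in the top left $N\times N$ corner, and erase the cells that correspond to edges of $G$. For $i\le N$, let $R_i$ consist of the symbols now in row $i$ and the symbols adjacent to row $i$ in $G$. Define $C_j$ in the same way for the columns $j\le N$. Since $G$ is balanced, each of these sets has size $N$, and each symbol lies in equally many sets $R_i$ and sets $C_j$.

We use K\"onig's theorem that a bipartite graph of maximum degree $\Delta$ has a proper edge-colouring with $\Delta$ colours, which can be found in polynomial time \cite[Chapter 20]{schrijver}. First join each row $i\le N$ to the symbols outside $R_i$. The rows have degree $n-N$, and the symbols have degree at most $N\le n-N$. Colour the edges with $n-N$ colours, and use the $k$th colour class to fill the top $N$ cells of column $N+k$.

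Next join each column $j\le N$ to the symbols outside $C_j$, and each column $j>N$ to the symbols that it does not yet contain. Every column has degree $n-N$. A symbol that lies in $d$ of the sets $R_i$ was used $N-d$ times in the previous step, so its degree is $(N-d)+(n-N)-(N-d)=n-N$. An edge-colouring with $n-N$ colours therefore fills the last $n-N$ rows. The symbols still absent from a row or column are exactly its neighbours among the symbols in $G$.
\end{proof}

The next lemma removes weights without losing tightness.

\begin{lemma}\label{blowup}
Let $(G,w)$ be balanced, with weights in $\{1,\dots,M\}$, and suppose that the edges of $G$ are properly coloured with $c$ colours. Let $b$ be a positive integer, and put $\lambda=b^2M^{2c-1}$. There is a balanced unweighted tripartite graph $G'$, with $bM^c|V(G)|$ vertices and $\lambda w(G)$ edges, such that
\[
\tau(G')=\lambda\tau_w(G)\qquad\text{and}\qquad \nu(G')\le\lambda\sum_e w(e)y(e)
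\]
for every fractional cover $y$ of $G$. In particular, $G'$ is tight if and only if $(G,w)$ is tight.
\end{lemma}

\begin{proof}
The vertex set of $G'$ is $V(G)\times\mathbb Z_M^c\times\{1,\dots,b\}$. For an edge $e=uv$ of colour $j$, directed from $u$ to $v$, join $(u,g,s)$ to $(v,h,t)$ whenever $h_j-g_j\in\{0,\dots,w(e)-1\}$. The edges above $e$ form a regular bipartite graph with $\lambda w(e)$ edges, so $G'$ is balanced. Every triangle of $G'$ lies above a triangle of $G$. Thus covers and fractional covers of $G$ lift to $G'$, which gives the bound on $\nu(G')$ and shows that $\tau(G')\le\lambda\tau_w(G)$.

For the reverse inequality, choose a random vertex above each vertex of $G$. All coordinates are chosen uniformly and independently, with one exception. If $e$ has colour $j$ and is directed from $u$ to $v$, then the $j$th coordinate at $v$ is that at $u$ plus an independent uniform element of $\{0,\dots,w(e)-1\}$. This is well defined because each colour class is a matching. We obtain a copy of $G$ in $G'$, in which the edge representing $e$ is uniformly distributed among the $\lambda w(e)$ edges above $e$. A cover $X$ of $G'$ meets this copy in a cover of $G$ whose expected weight is $|X|/\lambda$.
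\end{proof}

We end the section by quoting three theorems. The first is a special case of the inequality $\tau\le r\tau^*/2$ for $r$-partite $r$-uniform hypergraphs.

\begin{theorem}\label{lovasz} \emph{(Lov\'asz, 1975 \cite{lovasz,ahk})}
Every tripartite graph satisfies $\tau(G)\le\frac32\tau^*(G)$.
\end{theorem}

\begin{theorem}\label{hr} \emph{(Haxell and R\"odl, 2001 \cite{haxellrodl})}
Every graph $G$ on $N$ vertices satisfies $\nu(G)\ge\tau^*(G)-o(N^2)$.
\end{theorem}

In a relational structure, a \emph{clique} is a set in which any two distinct elements occur together in a tuple of some relation.

\begin{theorem}\label{ho} \emph{(Hodkinson and Otto, 2003 \cite[Theorem 9]{ho}; see also \cite[Theorem 1.1]{hkn})}
Every finite structure $F$ in a finite relational language is an induced substructure of a finite structure $G$ with the following properties.
\begin{enumerate}[(a)]
\item Every isomorphism between induced substructures of $F$ extends to an automorphism of $G$.
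\item Every clique of $G$ is mapped into $F$ by some automorphism of $G$.
\end{enumerate}
\end{theorem}

\section{The constant two thirds}\label{sec:twothirds}

Our task is to find a tight graph with a fractional cover whose weight is about two thirds of the weight of a side. We start from a 3-partite hypergraph with the corresponding property. It is a version of the example with which Aharoni, Holzman and Krivelevich \cite{ahk} showed that Lov\'asz's inequality is sharp for hypergraphs.

Fix a positive integer $q$. Let $L=\{0,1,\dots,2q\}$, and let $\mu$ be the probability distribution on $L$ given by
\[
\mu(0)=\frac13,\qquad \mu(x)=\frac1{3q}\quad(1\le x\le2q).
\]
Let $\mathcal A$ be the set of triples $(x_0,x_1,x_2)\in L^3$ with $x_0+x_1+x_2\ge3q$.

\begin{lemma}\label{labels}
Let $D_0,D_1,D_2\subseteq L$, and suppose that every $(x_0,x_1,x_2)\in\mathcal A$ has $x_i\in D_i$ for some $i$. Then $\mu(D_0)+\mu(D_1)+\mu(D_2)\ge1$.
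\end{lemma}

\begin{proof}
This is clear if some $D_i$ is all of $L$. Otherwise let $t_i$ be the largest element of $L\setminus D_i$. Then $t_0+t_1+t_2<3q$, so $\sum_i\mu(D_i)\ge\sum_i(2q-t_i)/(3q)>1$.
\end{proof}

We shall use the elements of $L$, together with one extra symbol $*$, as labels on edges. A \emph{labelled graph} is a tripartite graph in which each edge has one label from $L\cup\{*\}$. An edge on side $i$ with label $x$ has \emph{type} $(i,x)$. Isomorphisms of labelled graphs must preserve the labels and each of the three classes. A labelled graph is \emph{admissible} if every triangle either has an edge labelled $*$ or has its triple of labels in $\mathcal A$. An admissible graph has the fractional cover
\begin{equation}\label{frac}
y(e)=\begin{cases}x/(3q)&\text{if $e$ has label $x\in L$,}\\ 1&\text{if $e$ has label $*$.}\end{cases}
\end{equation}

The difficulty is to bound the covers from below, since a cover need not treat edges of the same type alike. Symmetry will allow us to restrict attention to random covers that do so in distribution. A random cover $Y$ of a labelled graph $F$ is \emph{invariant} if, for every isomorphism $\phi\colon F'\to F''$ between induced subgraphs of $F$, the sets $\phi(Y\cap E(F'))$ and $Y\cap E(F'')$ have the same distribution. Write $Y_e$ for the indicator of the event $e\in Y$. If $Y$ is invariant then $\E Y_e$ depends only on the type $(i,x)$ of $e$, and we denote it by $p_i(x)$. Provided that $F$ has edges of all the types $(i,x)$ with $x\in L$, we put
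\[
\val(Y)=\sum_{i=0}^2\sum_{x\in L}\mu(x)p_i(x).
\]

The construction has three steps.

\begin{enumerate}[{Step} 1.]
\item We find an admissible graph on which every invariant random cover has value at least $1-\eps$. The main tool is Lemma~\ref{labels}.
\item We remove the error $\eps$ by adding edges labelled $*$. This is necessary because Hall's Condition allows no error at all.
\item We pass from invariant random covers to all covers, using Theorem~\ref{ho}.
\end{enumerate}

\begin{center} Step 1. \end{center}

A pair of vertices carries only one label. To apply Lemma~\ref{labels} we must be able to ask, for every label $x$ at once, whether the pair would be in the cover if its label were $x$. We do this by predicting the answer from the behaviour of the cover on a set of reference vertices. The idea comes from the theory of exchangeable arrays \cite{aldous}, but the argument below is finite and self-contained.

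\begin{lemma}\label{approx}
For every $\eps>0$ there is an admissible graph $F_1$, with edges of all the types $(i,x)$ with $x\in L$, such that every invariant random cover $Y$ of $F_1$ has $\val(Y)\ge1-\eps$.
\end{lemma}

\begin{proof}
Let $K$ and $\ell$ be large integers, to be chosen at the end. For each $s=(x_0,x_1,x_2)\in\mathcal A$, take a complete tripartite graph $B_s$ with $\ell$ vertices in each class, and give all the edges on side $i$ the label $x_i$. We call these disjoint graphs \emph{blocks}. Each type $(i,x)$ with $x\in L$ occurs in a block, since the other two labels can be $2q$.

For each such type, also take a complete bipartite graph $Q(i,x)$, with $K$ new vertices in class $i$ and $K$ new vertices in class $i+1$. Join its vertices of class $i$ to all block vertices of class $i+1$, and its vertices of class $i+1$ to all block vertices of class $i$. Give the label $x$ to all these edges, and to the edges of $Q(i,x)$. Let $Q$ be the union of the graphs $Q(i,x)$. This completes the description of $F_1$.

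The neighbours of a vertex of $Q$ all lie in one class. So every triangle lies in a block, and $F_1$ is admissible. Note also that all block vertices of a given class are joined to $Q$ in the same way. Thus any isomorphism between induced subgraphs of the union of the blocks can be extended by the identity on $Q$.

Let $Y$ be an invariant random cover. Put $U=Y\cap E(Q)$, and for each block vertex $v$ put $U_v=\{r\in V(Q):vr\in Y\}$.

\begin{claim}\label{predict}
For each type $(i,x)$ with $x\in L$ there is a function $f_{i,x}$, with values in $[0,1]$, with the following property. For a block edge $ab$ of this type, with $a$ in class $i$, put
\[
g_{ab}=Y_{ab}-f_{i,x}(U,U_a,U_b).
\]
Then $\E g_{ab}=0$, and $\E[g_{ab}g_{ab'}g_{a'b}g_{a'b'}]\le K^{-1/2}$ whenever $ab$ and $a'b'$ are disjoint edges of this type in the same block.
\end{claim}

\begin{proof}
For $0\le k\le K$, let $Q_k$ consist of the first $k$ vertices in each class of $Q(i,x)$. Let $\mathcal F_k$ be generated by the variables $Y_e$, where $e$ ranges over the edges inside $Q_k\cup\{a,b\}$ other than $ab$. The conditional expectations $f^k=\E[Y_{ab}\mid\mathcal F_k]$ form a martingale with values in $[0,1]$. Hence there is a $k<K$ for which $\E(f^{k+1}-f^k)^2\le1/K$.

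Now $f^k$ is a function of $(U,U_a,U_b)$, and we take this function to be $f_{i,x}$, giving it the value 0 where the condition defining $f^k$ has probability zero. By invariance, the same $k$ and the same function serve for every block edge of type $(i,x)$. Clearly $\E g_{ab}=0$.

The product $W=g_{ab'}g_{a'b}g_{a'b'}$ depends only on the edges inside $Q_k\cup\{a,b,a',b'\}$ other than $ab$. This set induces a complete bipartite graph with all labels equal to $x$. So it is isomorphic to the graph induced by $Q_{k+1}\cup\{a,b\}$, by a map that fixes $Q_k\cup\{a,b\}$. By invariance, there is an $\mathcal F_{k+1}$-measurable $W'$ with $|W'|\le1$ such that
\[
\E[g_{ab}W]=\E[(Y_{ab}-f^k)W']=\E[(f^{k+1}-f^k)W']\le K^{-1/2}.
\]
This proves Claim~\ref{predict}. \renewcommand{\qedsymbol}{}
\end{proof}

For a triangle $v_0v_1v_2$ of $B_s$, with $v_i$ in class $i$, let $\omega_s=(U,U_{v_0},U_{v_1},U_{v_2})$. Its distribution does not depend on the choice of the triangle. For every $x\in L$, whether or not it is the label of $v_iv_{i+1}$, we abbreviate $f_{i,x}(U,U_{v_i},U_{v_{i+1}})$ to $f_{i,x}(\omega_s)$. Put $\gamma=(K^{-1/2}+2/\ell)^{1/4}$.

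\begin{claim}\label{count}
For each $s=(x_0,x_1,x_2)\in\mathcal A$ we have $\E\prod_{i=0}^2\bigl(1-f_{i,x_i}(\omega_s)\bigr)\le3\gamma$.
\end{claim}

\begin{proof}
Since $Y$ is a cover, $\prod_i(1-Y_{v_iv_{i+1}})=0$. Replace the three variables $Y_{v_iv_{i+1}}$ by $f_{i,x_i}(\omega_s)$, one at a time. Consider the replacement on the edge $ab$, and let $c$ be the third vertex. The expectation changes by $\E[g_{ab}Z_aZ'_b]$, where $Z_a$ and $Z'_b$ are the current factors for the edges $ca$ and $bc$. Both factors lie in $[0,1]$. The first depends only on the edges inside $V(Q)\cup\{a,c\}$, and the second only on those inside $V(Q)\cup\{b,c\}$.

Keep $c$ fixed, and let $a$ and $b$ range over their classes in $B_s$. By invariance, the expectation is the same for all $\ell^2$ pairs. Two applications of the Cauchy--Schwarz inequality give
\[
\Bigl|\frac1{\ell^2}\sum_{a,b}g_{ab}Z_aZ'_b\Bigr|^4\le\frac1{\ell^4}\sum_{a,a',b,b'}g_{ab}g_{ab'}g_{a'b}g_{a'b'}.
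\]
The terms with $a=a'$ or $b=b'$ contribute at most $2/\ell$ to the right-hand side. So by Claim~\ref{predict} its expectation is at most $\gamma^4$, and by Jensen's inequality $|\E[g_{ab}Z_aZ'_b]|\le\gamma$. This proves Claim~\ref{count}. \renewcommand{\qedsymbol}{}
\end{proof}

The variables $\omega_s$ all take values in one finite set, whose size $S$ depends only on $q$ and $K$. Put $\theta=3S\sqrt{2/\ell}$.

\begin{claim}\label{same}
If $s,s'\in\mathcal A$, and $h$ is a function with values in $[0,1]$, then $|\E h(\omega_s)-\E h(\omega_{s'})|\le\theta$.
\end{claim}

\begin{proof}
We may assume that $s\ne s'$. Fix a possible value $(u,u_0,u_1,u_2)$, and let $\rho_{s,i}$ be the proportion of the vertices $v$ of class $i$ in $B_s$ for which $U_v=u_i$. Averaging over the triangles of $B_s$ gives
\[
\Pr\bigl(\omega_s=(u,u_0,u_1,u_2)\bigr)=\E\bigl[\mathbf 1_{U=u}\,\rho_{s,0}\,\rho_{s,1}\,\rho_{s,2}\bigr].
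\]
The $2\ell$ vertices of class $i$ in $B_s$ and $B_{s'}$ are pairwise non-adjacent, so by invariance their variables $U_v$ are exchangeable. Let $\beta_1$ be the probability that a given one of these variables equals $u_i$, and $\beta_2$ the probability that two given ones both do. Then
\[
\E(\rho_{s,i}-\rho_{s',i})^2=2(\beta_1-\beta_2)/\ell\le2/\ell.
\]
So the probabilities of the chosen value under $\omega_s$ and $\omega_{s'}$ differ by at most $3\sqrt{2/\ell}$. Summing over the $S$ values proves Claim~\ref{same}. \renewcommand{\qedsymbol}{}
\end{proof}

Now fix one block, and let $\omega$ be its variable. Given $\omega$, form random sets $D_0,D_1,D_2\subseteq L$ by putting $x$ into $D_i$ with probability $f_{i,x}(\omega)$, independently for all $i$ and $x$. By Claims~\ref{count} and~\ref{same}, these sets fail the hypothesis of Lemma~\ref{labels} with probability at most $|\mathcal A|(3\gamma+\theta)$. By Claims~\ref{predict} and~\ref{same}, we have $\E f_{i,x}(\omega)\le p_i(x)+\theta$. Therefore
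\[
\val(Y)+3\theta\ \ge\ \E\sum_i\mu(D_i)\ \ge\ 1-|\mathcal A|(3\gamma+\theta).
\]
The quantities $\gamma$ and $\theta$ do not depend on $Y$. Choosing first $K$ and then $\ell$ sufficiently large gives $\val(Y)\ge1-\eps$.
\end{proof}

\begin{center} Step 2. \end{center}

Call a triangle \emph{starred} if all its edges are labelled $*$. A cover contains at least one edge of each starred triangle. We show that the error in Lemma~\ref{approx} can be made an arbitrarily small multiple of the expected number of further edges that it contains.

\begin{lemma}\label{exact}
For every $\delta\in(0,1]$ there is an admissible graph $F$, with edges of all types, such that every invariant random cover $Y$ of $F$ satisfies
\[
\val(Y)+\delta\sum_{i=0}^2p_i(*)\ge1+\delta.
\]
\end{lemma}

\begin{proof}
Put $k=\lceil8/\delta^2\rceil$ and $\eps=\delta/(2k)$. Let $F$ be the disjoint union of the following graphs.
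\begin{enumerate}[(i)]
\item The graph $F_1$ that Lemma~\ref{approx} provides for $\eps$.
\item A graph $R$ consisting of $k$ disjoint starred triangles.
\item For each $x\in L$, a graph $O_x$. It consists of disjoint starred triangles $t_0,t_1,\dots,t_k$, together with edges labelled $x$ that join each vertex of $t_0$ to all the vertices of $t_1,\dots,t_k$ in the other two classes.
\end{enumerate}
Every triangle of $O_x$ has two vertices in the same $t_j$, and so has an edge labelled $*$. Thus $F$ is admissible.

Let $Y$ be an invariant random cover, and put $\eta=\sum_ip_i(*)-1$. We must show that $\val(Y)\ge1-\delta\eta$. Call a starred triangle $t$ \emph{heavy} if $Y$ contains at least two of its edges. The variable $|Y\cap t|-1$ is non-negative and has mean $\eta$, so $t$ is heavy with probability at most $\eta$. Let $\psi$ be the indicator of the event that no triangle of $R$ is heavy. Then
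\begin{equation}\label{union}
\E(1-\psi)\le k\eta.
\end{equation}

No edge joins $R$ to the rest of $F$. So any isomorphism between induced subgraphs outside $R$ can be extended by the identity on $R$. Hence, for an edge $e$ outside $R$, the numbers $\E[\psi Y_e]$ and $\E[(1-\psi)Y_e]$ depend only on the type $(i,x)$ of $e$. Call them $p'_i(x)$ and $p''_i(x)$. Their sum is $p_i(x)$.

For the same reason, if the event $\psi=0$ has positive probability, then conditioning on it gives an invariant random cover of $F_1$. By Lemma~\ref{approx},
\begin{equation}\label{global}
\sum_i\sum_{x\in L}\mu(x)p''_i(x)\ge(1-\eps)\,\E(1-\psi).
\end{equation}
This inequality is trivial if the event has probability zero.

To bound the numbers $p'_i(x)$ we use $O_x$. Let $I_j$ be the indicator of the event that $t_j$ is heavy. The six edges between $t_0$ and $t_1$ form a directed cycle $C$, with two edges on each side. The vertices of $C$ lie alternately in $t_0$ and $t_1$.

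Suppose that $Y$ contains at most one edge of $C$. Then $C$ contains a path $v_0v_1\dots v_5$ with no edge in $Y$. Each of $v_0v_2$, $v_2v_4$, $v_1v_3$ and $v_3v_5$ forms a triangle with two edges of this path, so all four are in $Y$. Thus $t_0$ and $t_1$ are both heavy. It follows that we always have $|Y\cap C|\ge2-2I_0I_1$. Multiplying by $\psi$ and taking expectations,
\begin{equation}\label{hexagon}
\sum_ip'_i(x)\ge\E\psi-\E[\psi I_0I_1].
\end{equation}

We next bound $\E[\psi I_1I_2]$. The triangles $t_1$, $t_2$ and those of $R$ induce a disjoint union of starred triangles. Consider $t_2$ and the $k$ triangles of $R$. For each of these $k+1$ triangles, take the event that it is the only heavy one among them, and that $t_1$ is also heavy. These events are disjoint, and by invariance they are equally likely. The event belonging to $t_2$ has indicator $\psi I_1I_2$. Hence $\E[\psi I_1I_2]\le\eta/(k+1)$.

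Put $\rho=(I_1+\dots+I_k)/k$. The triangles $t_1,\dots,t_k$ can be permuted while $t_0$ and $R$ are fixed. So
\[
\E[\psi\rho^2]\le\frac{\E I_1}k+\E[\psi I_1I_2]\le\frac{2\eta}k,
\]
and by the Cauchy--Schwarz inequality
\begin{equation}\label{local}
\E[\psi I_0I_1]=\E[I_0\,\psi\rho]\le\bigl(\E I_0\cdot\E[\psi\rho^2]\bigr)^{1/2}\le\eta\sqrt{2/k}\le\frac{\delta\eta}2.
\end{equation}

Average (\ref{hexagon}) over $x$ with respect to $\mu$, and add (\ref{global}). Using (\ref{local}) and (\ref{union}), we obtain
\[
\val(Y)\ge1-\frac{\delta\eta}2-\eps\,\E(1-\psi)\ge1-\delta\eta. \qedhere
\]
\end{proof}

\begin{center} Step 3. \end{center}

\begin{lemma}\label{weighted}
There is a tight tripartite graph $(G,w)$, with positive rational weights, that has a fractional cover $y$ satisfying
\[
\sum_ew(e)y(e)\le\Bigl(\frac23+\frac4q\Bigr)\frac{w(G)}3.
\]
\end{lemma}

\begin{proof}
Let $F$ be the graph given by Lemma~\ref{exact} for $\delta=1/q$. Regard it as a relational structure, with a unary relation for each class and a symmetric binary relation for each label. Let $G$ be the structure given by Theorem~\ref{ho}. Applying (b) to cliques of sizes 1, 2 and 3 shows that $G$ is again an admissible labelled graph. By (a) and (b) together, the automorphism group of $G$ is transitive on the vertices of each class and on the edges of each type.

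For $x\in L$, divide a total weight of $\mu(x)$ equally among the edges of type $(i,x)$. Divide a total weight of $\delta$ equally among the edges of type $(i,*)$. Each side then has weight $1+\delta$. By transitivity, the incoming and outgoing weights at a vertex of $V_i$ are both $(1+\delta)/|V_i|$. So $(G,w)$ is balanced.

Let $X$ be any cover of $G$. Choose an automorphism $\pi$ of $G$ uniformly at random, and put
\[
Y=\{e\in E(F):\pi(e)\in X\}.
\]
This is a random cover of $F$. It is invariant, because any isomorphism between induced subgraphs of $F$ extends to an automorphism $\phi$ of $G$, and $\pi\phi$ is uniformly distributed. By transitivity, $p_i(x)$ is the proportion of the edges of type $(i,x)$ in $G$ that belong to $X$. Lemma~\ref{exact} now gives
\[
w(X)=\val(Y)+\delta\sum_ip_i(*)\ge1+\delta=\frac{w(G)}3.
\]
So $(G,w)$ is tight. Finally, the fractional cover (\ref{frac}) has weight
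\[
3\sum_{x=1}^{2q}\frac1{3q}\cdot\frac x{3q}+3\delta=\frac23+\frac{10}{3q}\le\Bigl(\frac23+\frac4q\Bigr)(1+\delta). \qedhere
\]
\end{proof}

The two theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $P$ has $m$ empty cells and satisfies Hall's Condition. Then $\tau(G(P))=m$ by Lemma~\ref{translate}, and so $\tau^*(G(P))\ge2m/3$ by Theorem~\ref{lovasz}. As $G(P)$ has $3n$ vertices, Theorem~\ref{hr} gives $\nu(G(P))\ge2m/3-o(n^2)$. This proves (i).

For (ii), choose $q\ge4/\eps$, and take $(G,w)$ from Lemma~\ref{weighted}. Scale the weights so that they are integers, let $M$ be the largest of them, and give the $c=|E(G)|$ edges distinct colours. Apply Lemma~\ref{blowup} with
\[
b=\Bigl\lfloor\frac n{2M^c|V(G)|}\Bigr\rfloor.
\]
We obtain a tight graph $G'$ with at most $n/2$ vertices. It has $m=b^2M^{2c-1}w(G)/3$ edges on each side, and $\nu(G')\le(2/3+\eps)m$. Since $G$ and $w$ depend only on $\eps$, there is a $\kappa>0$ such that $m\ge\kappa n^2$ for all large $n$. By Lemma~\ref{realize}, $G'$ is, up to isolated vertices, the defect graph of a partial latin square of order $n$. This square satisfies Hall's Condition by Lemma~\ref{translate}, and at most $\nu(G')$ of its cells can be filled.
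\end{proof}

\begin{proof}[Proof of Theorem~\ref{tuzathm}]
Theorems~\ref{lovasz} and~\ref{hr} show that $\beta=3/2$ has the stated property. If $0\le\beta<3/2$, choose $\eps>0$ with $\beta(2/3+\eps)<1$. The defect graphs of the squares in Theorem~\ref{main}(ii) have $3n$ vertices, and satisfy
\[
\tau-\beta\nu\ge\bigl(1-\beta(2/3+\eps)\bigr)\kappa n^2.
\]
So $\beta$ does not have the property.
\end{proof}

\section{The complexity of Hall's Condition}\label{sec:complexity}

We prove Theorem~\ref{conp} by a reduction from the following problem, which is NP-complete \cite{schaefer,gareyjohnson}.

\begin{problem}\label{oneinthree}
Given a family of 3-element subsets of a finite set, decide whether some set meets each member of the family in exactly one element.
\end{problem}

We first rewrite Problem~\ref{oneinthree} as a homogeneous system of equations.

\begin{lemma}\label{system}
From an instance of Problem~\ref{oneinthree}, one can construct in polynomial time a system of linear equations, with a distinguished unknown $z$, such that the following hold.
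\begin{enumerate}[(i)]
\item Each equation has the form $\sum\pm u=0$, and involves two, three or four distinct unknowns. Each unknown occurs in one, two or three equations.
\item For a ``yes'' instance, there is a solution with $z=1$ and all values in $\{0,1,2\}$.
\item For a ``no'' instance, there is no integer solution with $z>0$ and all values at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an unknown $z$, and unknowns $x_i$ and $\bar x_i$ for each element $i$ of the ground set. Write down $x_i+\bar x_i=z$ for each $i$, and $x_i+x_j+x_k=z$ for each member $\{i,j,k\}$ of the family. For each unknown $u$ introduced so far, add a new unknown $u'$ and the equation $u+u=u'$.

In an integer solution with all values at most 2, these last equations force $z$, $x_i$ and $\bar x_i$ to be at most 1. If also $z>0$, then $z=1$ and every $x_i$ is 0 or 1. So $\{i:x_i=1\}$ solves the instance. Conversely, a solution of the instance gives values as in (ii).

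To obtain (i), replace the occurrences of each unknown by distinct copies, and add equations stating that consecutive copies are equal. Any copy of $z$ may be taken as the distinguished unknown.
\end{proof}

Each unknown will be represented by a directed hexagon, and each equation by a gadget attached along a closed walk. To analyse the gadgets we use height functions, as in Thurston's work on tilings \cite{thurston}.

Let $X$ be a set of edges in a tripartite graph. Put $\xi(e)=-2$ if $e\in X$, and $\xi(e)=1$ otherwise. The \emph{rise} of a walk is the sum of $\xi(e)$ over the edges that it traverses forwards, minus the sum over those that it traverses backwards. Thus a triangle has rise 0 if and only if it has exactly one edge in $X$.

\medskip

\noindent\emph{The base graph.} Take a system as in Lemma~\ref{system}. For each unknown $u$, take a directed 6-cycle $C_u$ with a marked vertex in $V_0$, these cycles being disjoint. For each equation, add a new vertex in $V_2$, and join it to the marked vertices of the unknowns in that equation. The resulting graph $G_0$ has no triangles. Given a set $X$ of edges, put
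\[
d_u=2-|X\cap C_u|,
\]
so that $d_u\le2$ and $C_u$ has rise $3d_u$.

Each equation $\sum\pm u=0$ determines a closed walk $W=w_1w_2\dots w_l$, with subscripts read modulo $l$. The walk starts at the vertex of the equation. For each term $\pm u$ in turn, it steps to $C_u$, goes once round it in the direction given by the sign, and steps back. We have $l\le32$, and any four cyclically consecutive vertices of $W$ are distinct. The rise of $W$ is $3\sum\pm d_u$.

\medskip

\noindent\emph{The gadgets.} The gadget for $W$ has vertices $(j,t)$, for $j\in\mathbb Z_l$ and $0\le t\le32$. Those with a given $t$ form \emph{layer $t$}. If $w_j\in V_i$, then $(j,t)$ is in class $i+t$. The edges are as follows, where $j'=j\pm1$ and the edge $w_jw_{j'}$ is directed from $w_j$ to $w_{j'}$:
\[
(j,t)\to(j',t)\quad(t\le32),\qquad (j,t)\to(j,t+1),\quad (j',t+1)\to(j,t)\quad(t<32).
\]
The gadget also has a \emph{cap}. This is a triangle on three further vertices, each of which is joined to all the vertices of layer 32 in the other two classes.

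Let $G$ be obtained from $G_0$ by adding a gadget for each equation, and identifying its vertex $(j,0)$ with $w_j$. The maximum degree of $G$ is bounded by an absolute constant, and every edge lies in a triangle.

The identifications create no new triangles. Indeed, the neighbours of $(j,1)$ in layer 0 are among $(j-1,0)$, $(j,0)$ and $(j+1,0)$. So the neighbours in layer 0 of two adjacent vertices of layer 1 lie among four consecutive positions of $W$, and these positions are not identified with each other. Also, if $(j,1)$ is adjacent to both $w_{j-1}$ and $w_{j+1}$, then these two vertices are in the same class. Since $G_0$ has no triangles, every triangle of $G$ comes from a triangle of one gadget.

\begin{lemma}\label{extend}
Let $X_0\subseteq E(G_0)$. There is a set $X\subseteq E(G)$ with $X\cap E(G_0)=X_0$ that meets every triangle in exactly one edge if and only if the numbers $d_u$ defined by $X_0$ satisfy all the equations.
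\end{lemma}

\begin{proof}
Suppose that $X$ exists, so that every triangle has rise 0, and consider one gadget. For consecutive positions $j$ and $j'$, the 4-cycle on $(j,t)$, $(j',t)$, $(j',t+1)$ and $(j,t+1)$ is divided into two triangles, so it has rise 0. Summing round the layer, we see that layers $t$ and $t+1$, regarded as closed walks, have the same rise.

The cap has rise 0, as does the triangle formed by any vertex of layer 32 with its two neighbours in the cap. So there is a function $h$ on the cap and layer 32 such that $\xi(uv)=h(v)-h(u)$ for every edge $u\to v$ that meets the cap. Each edge of layer 32 forms a triangle with a vertex of the cap, so the same formula holds for it. Hence layer 32 has rise 0, and so does $W$. This means that the equation is satisfied.

Conversely, suppose that the equations hold. We extend $X_0$ to each gadget separately, working in the gadget before its vertices are identified. Call an integer-valued function $h$ a \emph{height function} if $h(v)\equiv i\pmod3$ for $v$ in class $i$, and $h(v)-h(u)\in\{1,-2\}$ for every edge $u\to v$. The pointwise minimum of two height functions is a height function, since its difference along an edge lies between $-2$ and $1$ and is congruent to 1 modulo 3.

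As $W$ has rise 0, there is a height function $(j,0)\mapsto h_j$ on layer 0 whose differences are the values of $\xi$. Let $H=\max_jh_j$. Since $l\le32$, we have $h_j\ge H-32$ for all $j$. The formula $h'(j,t)=h_j+t$ defines a height function on the union of the layers. A second height function $h''$, defined on the whole gadget, gives each vertex the member of $\{H-2,H-1,H\}$ that is congruent to its class.

We have $h'\le h''$ on layer 0, and $h'\ge h''$ on layer 32. So the function that equals $\min\{h',h''\}$ on the layers, and $h''$ on the cap, is a height function that agrees with $h_j$ on layer 0. Put into $X$ the edges along which it falls by 2. This agrees with $X_0$ on layer 0, and gives every triangle of the gadget rise 0.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conp}]
The numbers $\alpha(\sigma,T)$ are sizes of maximum matchings in bipartite graphs. So a violation of (\ref{hall}) can be checked in polynomial time, and the problem is in co-NP, as noted in \cite{hv}.

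Given an instance of Problem~\ref{oneinthree}, construct $G$ as above. Let $w(e)$ be twice the number of triangles that contain $e$, plus 1 if $e\in C_z$. This weighting is a sum of directed cycles, so it is balanced. For every cover $X$ we have
\[
w(X)-\frac{w(G)}3=2\sum_t\bigl(|X\cap t|-1\bigr)-d_z,
\]
where the sum is over the triangles of $G$. Each term of the sum is a non-negative integer, and $d_z\le2$. So the right-hand side is negative if and only if $X$ meets every triangle exactly once and $d_z>0$.

If there is such an $X$, then by Lemma~\ref{extend} the numbers $d_u$ solve the system, and by Lemma~\ref{system}(iii) we have a ``yes'' instance. Conversely, for a ``yes'' instance, take a solution as in Lemma~\ref{system}(ii). Choose $X_0$ so that each $d_u$ equals the value of $u$, and extend it by Lemma~\ref{extend}. We conclude that $(G,w)$ is tight exactly for the ``no'' instances.

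The weights and degrees in $G$ are bounded by absolute constants, so a greedy edge-colouring uses a bounded number of colours. Lemma~\ref{blowup}, with $b=1$, therefore gives an unweighted balanced graph that is larger by at most a constant factor, and is tight exactly when $(G,w)$ is. By Lemmas~\ref{realize} and~\ref{translate}, we obtain in polynomial time a partial latin square that satisfies Hall's Condition exactly for the ``no'' instances.
\end{proof}

\section{Concluding remarks}

Hall's Condition is defined for any graph whose vertices have lists of colours, and Hilton and Vaughan \cite{hv} also raised the problem of testing it on perfect graphs. The cells of a partial latin square, with their lists of supported symbols, give an instance on the line graph of $K_{n,n}$, which is perfect. Independence numbers of perfect graphs can be computed in polynomial time \cite{gls}. So Theorem~\ref{conp} shows that this problem is co-NP-complete as well.

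The squares of Theorem~\ref{main}(ii) cannot be completed even if the order is allowed to increase slightly. Suppose that one of them is embedded in a latin square of order $n+k$. At least $(1/3-\eps)m$ of its empty cells receive new symbols, and each new symbol occupies at most $n$ of them. Hence $k\ge(1/3-\eps)\kappa n$.

Theorem~\ref{main}(i) says nothing when $m=o(n^2)$, and we have not been able to remove its error term. Lemma~\ref{translate} and Szestopalow's bound show that, under Hall's Condition, at least $m/1.87$ cells can always be filled. We do not know whether $2m/3$ cells can always be filled. This would follow if every tripartite graph satisfied $\tau(G)\le\frac32\nu(G)$, and by Theorem~\ref{tuzathm} no smaller constant is possible in that inequality.

\end{document}
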